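\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\fin}{$\quad_{\blacksquare}$\medskip}

\title{The multiplier and the stable set do not classify Cremer points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that two Cremer points with the same multiplier need not be topologically conjugate, even when a smooth diffeomorphism of the plane identifies their stable sets and the dynamics on them. This answers a question of Abate. We also show that Cremer points admit no topological classification by countable structures.
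\end{abstract}

\section{Introduction}

The topological classification of holomorphic germs $f(z)=\lambda z+O(z^2)$ in one variable is known in every case but one. If $|\lambda|\neq 1$, it follows from the normal forms of K\oe nigs and B\"ottcher. If $\lambda$ is a root of unity, Camacho \cite{CAMA} and Shcherbakov \cite{SHCH} proved that $\lambda$ and the number of petals determine the germ. If $\lambda$ is an irrational rotation and $f$ is linearizable, the model is the rotation itself. There remain the irrationally indifferent germs that are not linearizable, the {\it Cremer points}. The first invariant for them is provided by the following result.

\begin{theo}[Naishul \cite{NAIS}]
Two indifferent holomorphic germs that are conjugate by an orientation preserving local homeomorphism have the same multiplier $\quad_{\blacksquare}$
\end{theo}

The multiplier is not enough. The periodic orbits near the fixed point can differ for a given $\lambda$, as the constructions of Yoccoz \cite{YOCC} and P\'erez-Marco \cite{PM93} show. These orbits belong to the {\it stable set}, the set of points whose forward orbit stays in a given neighborhood of the origin. P\'erez-Marco \cite{PM97} proved that the stable set always contains a nontrivial invariant continuum, the {\it hedgehog}, and that $\lambda$ can be read on its prime ends. Biswas \cite{BISW} then proved that the multiplier and the conformal class of the hedgehog form a complete set of invariants for holomorphic conjugacy. This suggests a topological counterpart, which is Problem (OP3) in Abate's list \cite{ABAT}: {\it do the multiplier and the homeomorphism class of the stable set form a complete set of topological invariants for Cremer points?} We know of no earlier answer.\\

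In this work we answer the question in the negative, for a residual set of multipliers. The answer stays negative if one also records how the stable set is embedded in the plane, up to $C^\infty$ diffeomorphism, and how the map acts on it. So the theorem of Biswas fails when ``conformal'' is weakened to ``smooth''. The missing information is carried by orbits that stay near the fixed point for a long time and then leave. We also show that this information cannot be encoded by numbers, or by any countable structure.\\

Our scheme resembles Ponce's proof of Naishul's theorem for fibred holomorphic maps \cite{PONC}. There, the irrational angle is replaced by rational ones and the invariant compact set is obtained as a Hausdorff limit. A topological invariant is then computed on finite orbits of the approximating maps. We use similar steps to separate germs instead of comparing their rotation numbers: the compact sets of our approximations agree, while their finite orbits do not. The approximations are of Anosov--Katok type \cite{ANKA}. Lifting a rotation through a coordinate that is only locally injective is an idea of P\'erez-Marco \cite{PM93,PM95}, and producing such coordinates by Runge's theorem is an idea of Ch\'eritat \cite{CHER}. Our invariant is modelled on the rigidity sequences of ergodic theory. The last step uses Hjorth's turbulence \cite{HJOR}, which Foreman and Weiss \cite{FOWE} applied to measure preserving maps. The multipliers we reach are Liouville, and we do not know whether the result holds for every non-Brjuno multiplier.

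\section{Cremer points and their stable sets}

We write $\D_r=\{|z|<r\}$, $\D=\D_1$ and $R_t(z)=e^{2\pi i t}z$. Throughout, $U$ is the closed disc $\overline{\D_{1/2}}$ and $\N=\{1,2,\dots\}$. Local conjugacies fix the origin, and they are allowed to reverse the orientation. The {\it stable set} of $f$ in a set $W$ is
\[
K(f,W)=\{z\ :\ f^n(z)\in W \textrm{ for every } n\geq 0\}.
\]
It depends on $W$. What a topological conjugacy $H$ between $f$ and $g$ preserves is the whole collection: $H(K(f,W))=K(g,H(W))$ for every small $W$. Our examples will agree in this strongest sense. In particular their hedgehogs correspond.\\

Let us describe the invariant that tells them apart. Let $T=(T_k)$ be a sequence of positive integers. We say that $f$ is {\it stable along $T$} if the origin has a neighborhood $W$ with the following property. For every $\eps>0$ there are $\delta>0$ and $k_0$ such that
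\[
k\geq k_0,\quad |z|<\delta,\quad z,f(z),\dots,f^{T_k}(z)\in W\quad\Longrightarrow\quad |f^{T_k}(z)|<\eps .
\]

\begin{lema}\label{inv}
Stability along a given sequence $T$ is invariant under local topological conjugacy.
\end{lema}
\pf The property passes from $W$ to any smaller neighborhood. If $H$ conjugates $f$ to $g$ and $W$ is small, the orbit segments of $g$ in $H(W)$ are the images of the orbit segments of $f$ in $W$, with the same lengths. Both $H$ and $H^{-1}$ are continuous at the origin \fin

We denote by $\bo$ the zero sequence. Our main result is the following.

\begin{theo}\label{main}
There is a dense $G_\delta$ set $\A$ of irrational numbers with the following property. For every $\alpha\in\A$ there are holomorphic maps $f_a:\D_2\to\C$, depending continuously on $a\in[0,1]^{\N}$, each with a Cremer point of multiplier $e^{2\pi i\alpha}$ at the origin, such that:
\begin{itemize}
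\item[i)] For every $a$ there is an orientation preserving $C^\infty$ diffeomorphism $H_a$ of $\C$, fixing the origin, such that for every $W\subset\D_{1/4}$
\[
H_a\big(K(f_\bo,W)\big)=K\big(f_a,H_a(W)\big),\qquad H_a\circ f_\bo=f_a\circ H_a\ \textrm{ on }K(f_\bo,W).
\]
Moreover $\bar\partial H_a$ vanishes to infinite order on $K(f_\bo,W)$.
\item[ii)] If there are infinitely many $k$ with $a_k=0$ and $b_k=1$, then the germs $f_a$ and $f_b$ are not topologically conjugate.
\item[iii)] There are weights $w_k\geq1$ such that the germs $f_a$ and $f_b$ are holomorphically conjugate whenever $\sum_k w_k|a_k-b_k|<\infty$.
\end{itemize}
\end{theo}

In particular, for $a,b\in\{0,1\}^{\N}$ the germs $f_a$ and $f_b$ are topologically conjugate if and only if $a$ and $b$ differ at finitely many places. This gives a continuum of topological classes with one multiplier and one stable set.

A {\it countable structure} is a structure with universe $\N$ in a fixed countable language, such as a countable group or graph. Real numbers and countable sets of real numbers can be coded in this way. We give the space of holomorphic maps on $\D_2$ the compact-open topology.

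\begin{coro}\label{anti}
Let $\alpha\in\A$. There is no Borel assignment of countable structures to the maps $f_a$ such that two maps receive isomorphic structures exactly when their germs are topologically conjugate. The same holds for holomorphic conjugacy.
\end{coro}

\begin{rema}\rm
If one kept only the hedgehog, as a set, a simple pair would be available. For non-Brjuno $\alpha$, the polynomial $P(z)=e^{2\pi i\alpha}z+z^2$ has cycles arbitrarily close to the origin \cite{YOCC}, and they are all repelling. The germ $\overline{P^{-1}(\bar z)}$ has the same multiplier, mirror hedgehogs and attracting cycles. But its stable sets have interior points and those of $P$ do not, so this pair says nothing about the stable set. The maps of Theorem \ref{main} cannot be told apart by any orbit that remains near the origin.
\end{rema}

The paper is organized as follows. In Section 3 we study lifts of a rotation through locally injective entire functions and locate their stable sets. In Section 4 we use rational approximations of $\alpha$ to build a sequence of such lifts. At each step a parameter changes the dynamics very little on the invariant disc and very much between its arms. In Section 5 we pass to the limit and prove Theorem \ref{main} and Corollary \ref{anti}.

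\section{Lifts of a rotation}

Let $\E$ be the set of entire functions $Z$ that have no critical point and vanish exactly at the origin. It is closed under composition. To $Z\in\E$ we associate the entire vector field $X_Z=iZ/Z'$. Its local flow $\phi_Z^t$, for real $t$, satisfies
\[
Z\circ\phi_Z^t=e^{it}Z .
\]
A {\it chart} is a pair $(Z,h)$ where $Z\in\E$ and $h$ is holomorphic near $\cD$, with
\[
h(0)=0,\qquad Z\circ h=\id,\qquad h(\cD)\subset\cD .
\]
Then $h$ is injective, and $|h(\zeta)|\leq|\zeta|$ on $\cD$ by the Schwarz lemma.

A {\it lift of $R_\alpha$ through $Z$} is a holomorphic map $g:\D_2\to\C$ with $Z\circ g=R_\alpha\circ Z$. It fixes the origin with multiplier $e^{2\pi i\alpha}$. If $(Z,h)$ is a chart, then
\begin{equation}\label{lin}
g\circ h=h\circ R_\alpha\quad\textrm{on }\cD,
\end{equation}
since this holds near the origin. The next lemma says that a lift has no bounded orbits besides those of its invariant disc.

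\begin{lema}\label{escape}
Let $\alpha$ be irrational, let $(Z,h)$ be a chart, and let $g$ be a lift of $R_\alpha$ through $Z$ that is injective on $\cD$. If $r<1$ and $h(\overline{\D_r})\not\subset U$, then $K(g,U)\subset h(\D_r)$.
\end{lema}
\pf The set $K(g,U)\setminus h(\D_r)$ is compact. It is forward invariant, because $g$ is injective on $\cD$ and maps $h(\D_r)$ onto itself. Suppose it is not empty, and take a minimal set $M$ inside it. Then $g(M)=M$ and $0\notin M$. As $\alpha$ is irrational, $Z(M)$ is a full circle $\partial\D_c$ with $c>0$.

The set $\Gamma=\{|Z|=c\}$ is a one dimensional submanifold of $\C$, and $g$ acts on $\Gamma\cap\D$ as a local homeomorphism into $\Gamma$. Cover $M$ by finitely many compact arcs of $\Gamma$ on which $Z$ is injective. The images of the corresponding pieces of $M$ are finitely many closed sets covering $\partial\D_c$, so one of them has interior. Hence the interior $I$ of $M$ in $\Gamma$ is not empty.

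If $x\in M$ and $g(x)\in I$, the points of $\Gamma$ near $x$ are sent into $M=g(M)$, so they belong to $M$ by injectivity. Thus $M\setminus I$ is closed and forward invariant, and by minimality it is empty. So $M$ is compact and open in $\Gamma$, and it contains a Jordan curve.

This curve bounds a disc $V\subset U$. By the maximum principle $Z:V\to\D_c$ is proper. It has no critical point, so it is an isomorphism. In particular $V$ contains the only zero of $Z$, and the inverse of $Z|_V$ coincides with $h$ wherever both are defined. If $c\geq r$ we get $h(\overline{\D_r})\subset\overline V\subset U$. If $c<r$ we get $\partial V\subset h(\D_r)$. Both are impossible \fin

When $\alpha$ is close to a rational number, the coordinate can be changed at little cost.

\begin{lema}\label{change}
Let $(Z,h)$ be a chart and $g$ a lift of $R_\alpha$ through $Z$. Let $\Phi\in\E$ commute with $R_{1/q}$, and let $\tau=2\pi(\alpha-p/q)>0$. Suppose that
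\[
g_+=\phi_{\Phi\circ Z}^{\tau}\circ\phi_Z^{-\tau}\circ g
\]
is defined on $\D_2$. Then $g_+$ is a lift of $R_\alpha$ through $\Phi\circ Z$. If moreover $\phi^t_\Phi(\zeta)\in\D$ for $0\leq t\leq n\tau$, then
\begin{equation}\label{orbit}
g_+^{\,j}\big(h(\zeta)\big)=h\big(R_{jp/q}\,\phi_\Phi^{j\tau}(\zeta)\big),\qquad 0\leq j\leq n .
\end{equation}
\end{lema}
\pf The map $G=\phi_Z^{-\tau}\circ g$ satisfies $Z\circ G=R_{p/q}\circ Z$. Since $\Phi$ commutes with $R_{p/q}$, the same relation holds with $\Phi\circ Z$ in place of $Z$. This gives the first claim.

The map $h$ carries $X_{\id}$ to $X_Z$, so (\ref{lin}) gives $G\circ h=h\circ R_{p/q}$. It also carries $X_\Phi$ to $X_{\Phi\circ Z}$, and the flow of $X_\Phi$ commutes with $R_{p/q}$. Formula (\ref{orbit}) follows by induction on $j$ \fin

\section{Rational approximations}

\subsection{A tower of charts}

To certain increasing sequences of integers $(q_1,\dots,q_k)$, called {\it admissible}, we attach charts $(\Phi_{k,s},\psi_{k,s})$ and compactly supported diffeomorphisms $\chi_{k,s}$ of $\C$, depending continuously on $s\in[0,1]$. No rotation number is involved yet, and all choices are made once and for all for each sequence. For $a\in[0,1]^\N$ we put
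\begin{align*}
Z_{k,a}&=\Phi_{k,a_k}\circ\dots\circ\Phi_{1,a_1}, & h_{k,a}&=\psi_{1,a_1}\circ\dots\circ\psi_{k,a_k},\\
H_{k,a}&=\chi_{1,a_1}\circ\dots\circ\chi_{k,a_k}, & L_{k,a}&=h_{k,a}(\cD).
\end{align*}
For $k=0$ the three maps are the identity. Each $(Z_{k,a},h_{k,a})$ is a chart, and the discs $L_{k,a}$ decrease with $k$.

The induction hypothesis is that $L_{k,a}\not\subset U$ for every $a$. By compactness of $[0,1]^k$, it allows us to fix $r_k<1$ such that
\begin{equation}\label{exit}
\max_{|\zeta|=r_k}|h_{k,a}(\zeta)|>\tfrac12\quad\textrm{for every }a .
\end{equation}

Suppose the construction is done for $(q_1,\dots,q_{k-1})$. Put $\kappa_k=2^{-k-3}$. Choose $\gamma_k>0$ such that $r_{k-1}+2\gamma_k<1$ and, for every $a$,
\begin{equation}\label{modulus}
\zeta,\zeta'\in\cD,\quad|\zeta-\zeta'|\leq2\gamma_k\quad\Longrightarrow\quad|h_{k-1,a}(\zeta)-h_{k-1,a}(\zeta')|\leq\kappa_k .
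\end{equation}
We call $(q_1,\dots,q_k)$ admissible if $q_k>q_{k-1}$ (with $q_0=1$), if $2\pi/q_k\leq\gamma_k$, and if for every $a$ there is a $q_k$-th root of unity $\omega$ with $h_{k-1,a}(r_{k-1}\omega)\notin U$. By (\ref{exit}) and compactness, every large $q_k$ will do. Consider the $q_k$ radial segments
\[
\Sigma_k=\{\rho u\ :\ 4^{-k}\leq\rho\leq1,\ u^{q_k}=-1\}.
\]

\begin{prop}\label{step}
There are $t_k>0$, charts $(\Phi_{k,s},\psi_{k,s})$ and diffeomorphisms $\chi_{k,s}$ with the following properties.
\begin{itemize}
\item[i) ] $\Phi_{k,s}(\zeta)$ is entire in $(s,\zeta)$ and commutes with $R_{1/q_k}$. The set $\psi_{k,s}(\cD)$ lies in $\D\setminus\Sigma_k$ and contains the points $r_{k-1}\omega$, $\omega^{q_k}=1$.
\item[ii) ] If $|\zeta|\leq r_{k-1}$ and $0\leq t\leq t_k$, then $|\phi^t_{\Phi_{k,0}}(\zeta)-\zeta|\leq\gamma_k$.
\item[iii) ] If $\zeta,2^k\zeta\in\Sigma_k$ and $0\leq t\leq t_k$, then $|\phi^t_{\Phi_{k,1}}(\zeta)-2^{kt/t_k}\zeta|\leq\gamma_k$.
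\item[iv) ] For every $a$ we have $H_{k,a}\circ h_{k,\bo}=h_{k,a}$ near $\cD$, and $\|H_{k,a}-H_{k-1,a}\|_{C^k}\leq\kappa_k$.
\end{itemize}
\end{prop}

By $(i)$ and admissibility, $L_{k,a}\not\subset U$, so the induction can continue. Points $(ii)$ and $(iii)$ say that during the time $t_k$ the flow for $s=0$ hardly moves, while the flow for $s=1$ runs outwards along $\Sigma_k$.\\

\pf We drop the index $k$ from $q_k$, $\Sigma_k$, $\Phi_{k,s}$, $\psi_{k,s}$ and $\chi_{k,s}$.

{\it The model.} The slit disc $\Omega=\D\setminus\Sigma$ is simply connected, is invariant by $R_{1/q}$, and contains the points $r_{k-1}\omega$. Take a conformal map $\Psi:\Omega\to\D_R$ with $\Psi(0)=0$, where $R>1$ is so close to $1$ that these points are sent into $\D$. It commutes with $R_{1/q}$. Fix $1<\rho<\rho'<R$ and let $E=\Psi^{-1}(\overline{\D_{\rho'}})$.

Let $\Phi$ be holomorphic near $E$, vanishing at $0$ and close enough to $\Psi$ on $E$. By Rouch\'e's theorem, $\Phi$ takes each value of $\D_\rho$ exactly once in $E$. So it has an inverse branch $\psi:\D_\rho\to E$, which fixes $0$ and depends continuously on $\Phi$, and $\psi(\D)$ contains the points $r_{k-1}\omega$.

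For a polynomial $S$ in $\zeta^q$ with $S(0)=0$, define
\[
\Phi[S](\zeta)=\Psi'(0)\,\zeta\,\exp\int_0^\zeta\frac{e^{S(u)}-1}{u}\,du .
\]
Then $\zeta\Phi[S]'/\Phi[S]=e^S$. Hence $\Phi[S]\in\E$, it commutes with $R_{1/q}$, and
\[
X_{\Phi[S]}=i\zeta e^{-S}.
\]
The same formula gives $\Psi$ if $S$ is replaced by $A=\log(\zeta\Psi'/\Psi)$. This function is holomorphic on $\Omega$, invariant by $R_{1/q}$, and vanishes at $0$. If $S\to A$ uniformly on $E$, then $\Phi[S]\to\Psi$ uniformly on $E$.

We shall apply Runge's theorem twice, to rotation invariant functions that vanish at $0$. After averaging over the rotations and subtracting the constant term, the approximations are polynomials in $\zeta^q$ that vanish at $0$.

{\it The slow flow.} Choose such a polynomial $P$, so close to $A$ on $E$ that $\Phi_0=\Phi[P]$ and all functions near it on $E$ have an inverse branch as above. Then choose $t_k>0$ so small that $(ii)$ holds, and put
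\[
M_k=\frac{k\log2}{t_k}.
\]

{\it The fast flow.} Let $N$ be a closed $\eps$-neighborhood of $\Sigma$, with $\eps$ so small that $N$ consists of $q$ disjoint convex sets that do not meet $E$. The complement of $E\cup N$ is connected. So there are polynomials $Q$ in $\zeta^q$, with $Q(0)=0$, such that
\begin{equation}\label{runge}
Q\to0\ \textrm{ on }E,\qquad P+Q\to-\log M_k+i\pi/2\ \textrm{ on }N,
\end{equation}
uniformly. Put $\Phi_s=\Phi[P+sQ]$. We check that all requirements hold when $Q$ is far enough in this sequence.

On $E$ we have $\Phi_s\to\Phi_0$ uniformly in $s\in[0,1]$. This gives the inverse branches $\psi_s$ and point $(i)$. On $N$ the field $X_{\Phi_1}$ converges to $M_k\zeta$, whose flow is $2^{kt/t_k}\zeta$. If $\zeta$ and $2^k\zeta$ belong to $\Sigma$, this trajectory stays in $\Sigma$ for $0\leq t\leq t_k$. Gronwall's inequality then gives $(iii)$.

{\it The diffeomorphism.} Let $h=h_{k-1,\bo}$ and $V=h(\psi_0(\D_\rho))$. Fix a smooth function $\beta$, compactly supported in $V$ and equal to $1$ near $h(\psi_0(\cD))$. Neither $V$ nor $\beta$ depends on $Q$. The holomorphic maps
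\[
B_s=h\circ\psi_s\circ\Phi_0\circ h^{-1}:V\to\C
\]
converge to the identity along (\ref{runge}), locally uniformly on $V$ and uniformly in $s$. Thus $\chi_s=\id+\beta\cdot(B_s-\id)$ converges to the identity in the $C^\infty$ topology, and it is eventually a diffeomorphism. The maps $H_{k-1,a}$ form a compact family in the $C^\infty$ topology, so the bound in $(iv)$ eventually holds for every $a$. Finally, near $\cD$,
\[
H_{k-1,a}\circ\chi_{a_k}\circ h\circ\psi_0=H_{k-1,a}\circ h\circ\psi_{a_k}=h_{k-1,a}\circ\psi_{a_k}=h_{k,a}\quad_{\blacksquare}
\]

\subsection{The rotation number and the approximating maps}

For each admissible sequence $(q_1,\dots,q_k)$ fix a positive number such that, for $\tau/2\pi$ positive and smaller than this number,
\begin{equation}\label{small1}
q_k\tau\leq t_k,\qquad M_kq_k\tau\leq\gamma_k,
\end{equation}
and, for every $a$, the following composition is defined on $\D_3$ and satisfies
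\begin{equation}\label{small2}
\sup_{\D_3}\big|\phi^{\tau}_{Z_{k,a}}\circ\phi^{-\tau}_{Z_{k-1,a}}-\id\big|\leq\frac1{q_k}.
\end{equation}
This is possible because the vector fields are entire and lie in a compact family.

Only finitely many admissible sequences end with a given integer $q$. Let $\eps(q)$ be the minimum of $q^{-q}$ and of the numbers fixed for these sequences. We define
\[
\A=\Big\{\alpha\in\R\ :\ 0<\alpha-\frac pq<\eps(q)\textrm{ has solutions with arbitrarily large }q\Big\}.
\]
It is a dense $G_\delta$ set, and it contains no rational number.\\

Fix $\alpha\in\A$. Below, $\|\cdot\|$ is the supremum norm on $\D_2$. We construct by induction fractions $p_k/q_k$, lifts $g_{k,a}$ of $R_\alpha$ through $Z_{k,a}$, integers $T_k,N_k$ and numbers $\eta_k>0$. Only the lifts depend on $a$. We start with $g_{0,a}=R_\alpha$, $N_0=1$ and $\eta_0=1/4$.

At step $k$, choose $p_k/q_k$ with $0<\alpha-p_k/q_k<\eps(q_k)$, where $q_k$ is so large that $(q_1,\dots,q_k)$ is admissible and
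\begin{equation}\label{large}
q_k\geq N_{k-1},\qquad q_k\geq2/\eta_{k-1}.
\end{equation}
Put $\tau_k=2\pi(\alpha-p_k/q_k)$ and
\[
g_{k,a}=\phi^{\tau_k}_{Z_{k,a}}\circ\phi^{-\tau_k}_{Z_{k-1,a}}\circ g_{k-1,a},\qquad T_k=q_k\Big\lfloor\frac{t_k}{q_k\tau_k}\Big\rfloor .
\]
By (\ref{small1}), $T_k$ is a positive multiple of $q_k$, and
\begin{equation}\label{time}
t_k-q_k\tau_k\leq T_k\tau_k\leq t_k .
\end{equation}
By (\ref{small2}) and (\ref{large}) we have $\|g_{k,a}-g_{k-1,a}\|\leq\eta_{k-1}/2$. We shall always take $\eta_k\leq\eta_{k-1}/2$, so $\|g_{k,a}-R_\alpha\|\leq1/4$. In particular the image of $g_{k,a}$ lies in $\D_3$, as the next step requires. By Cauchy's estimates, $g_{k,a}$ is injective on $\cD$, satisfies $|g_{k,a}(z)|\leq\frac54|z|$ there, and is $2$-Lipschitz on $\D_{3/2}$. It is a lift of $R_\alpha$ through $Z_{k,a}$ by Lemma \ref{change}.

By Lemma \ref{escape} and (\ref{exit}), every point of $U\setminus h_{k,a}(\D_{r_k})$ leaves $U$ under $g_{k,a}$. The set of such pairs $(a,z)$ is compact, and leaving the closed disc $U$ is an open condition. So we can choose $N_k$ and
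\[
0<\eta_k\leq\min\big(\eta_{k-1}/2,\ 2^{-T_k}\kappa_k\big)
\]
such that the following holds for every $a$ and every map $f$ with $\|f-g_{k,a}\|\leq\eta_k$:
\begin{equation}\label{trap}
z,f(z),\dots,f^{N_k}(z)\in U\quad\Longrightarrow\quad z\in h_{k,a}(\D_{r_k}).
\end{equation}
This also holds for $k=0$, since $U\subset\D_{r_0}$. The induction is complete.

\section{The limit germs}

The maps $g_{k,a}$ converge on $\D_2$, uniformly in $a$, to holomorphic maps $f_a$ with
\[
\|f_a-g_{k,a}\|\leq\eta_k\quad\textrm{for every }k .
\]
They depend continuously on $a$ and fix the origin with multiplier $e^{2\pi i\alpha}$. Property (\ref{trap}) applies to $f_a$ for every $k$. The Lipschitz bound and the choice of $\eta_k$ also give, for $k\geq 1$,
\begin{equation}\label{shadow}
g^j_{k,a}(z)\in\cD\ \textrm{ for }0\leq j\leq T_k\quad\Longrightarrow\quad|f^j_a(z)-g^j_{k,a}(z)|\leq\kappa_k\ \textrm{ for }0\leq j\leq T_k .
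\end{equation}

\subsection{The stable sets}

\begin{prop}
The origin is a Cremer point of $f_a$, and point $(i)$ of Theorem \ref{main} holds.
\end{prop}
\pf Let $K_a=\bigcap_kL_{k,a}$. This is the Hausdorff limit of the discs $L_{k,a}$. By (\ref{lin}) we have $g_{k,a}(L_{k,a})=L_{k,a}$, so $f_a(K_a)=K_a$. By (\ref{trap}),
\begin{equation}\label{inside}
K(f_a,U)\subset K_a .
\end{equation}
The disc $L_{k,a}$ misses $h_{k-1,a}(\Sigma_k)$, which contains points of modulus at most $4^{-k}$. So $K(f_a,U)$ is not a neighborhood of the origin, and $f_a$ is not linearizable.

By point $(iv)$ of Proposition \ref{step}, the maps $H_{k,a}$ converge in the $C^\infty$ topology to a map $H_a$ with $H_a(0)=0$ and $\|H_a-\id\|_{C^1}\leq1/8$. This is an orientation preserving diffeomorphism of $\C$. Near $L_{k,\bo}$ the map $H_{k,a}$ equals $h_{k,a}\circ h_{k,\bo}^{-1}$. Hence it is holomorphic there and sends $L_{k,\bo}$ onto $L_{k,a}$. By (\ref{lin}) it conjugates $g_{k,\bo}$ to $g_{k,a}$ on $L_{k,\bo}$. In the limit,
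\[
H_a(K_\bo)=K_a,\qquad H_a\circ f_\bo=f_a\circ H_a\ \textrm{ on }K_\bo,
\]
and all the derivatives of $\bar\partial H_a$ vanish on $K_\bo$.

Let $W\subset\D_{1/4}$. Both $W$ and $H_a(W)$ lie in $U$. By (\ref{inside}), $K(f_\bo,W)$ is the set of points of $K_\bo$ whose forward orbit stays in $W$. Likewise $K(f_a,H_a(W))$ is the set of points of $K_a$ whose forward orbit stays in $H_a(W)$. The conjugacy $H_a:K_\bo\to K_a$ sends the first set onto the second \fin

\subsection{The orbits that leave}

\begin{lema}\label{dichotomy}
Let $k\geq1$.
\begin{itemize}
\item[i) ] Suppose $a_k=0$. If $f_a^j(z)\in U$ for $0\leq j\leq T_k$, then $|f_a^{T_k}(z)-z|\leq2\kappa_k$.
\item[ii) ] Suppose $a_k=1$ and $2^{-k}\leq\delta\leq1/2$. Then there is a point $z$ with
\[
|z|\leq2^{-k},\qquad|f_a^j(z)|<2\delta\ \textrm{ for }0\leq j\leq T_k,\qquad|f_a^{T_k}(z)|>\delta/2 .
\]
\end{itemize}
\end{lema}
\pf Write $h=h_{k-1,a}$, $g=g_{k,a}$, and let $\phi^t$ be the flow of $X_{\Phi_{k,a_k}}$. Since $q_k$ divides $T_k$, formula (\ref{orbit}) gives
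\[
g^{T_k}(h(\zeta))=h\big(\phi^{T_k\tau_k}(\zeta)\big)
\]
whenever $\phi^t(\zeta)\in\D$ for $0\leq t\leq t_k$. In that case the whole segment of $g$-orbit lies in $\cD$, and (\ref{shadow}) applies.

$(i)$ We have $T_k\geq q_k\geq N_{k-1}$. By (\ref{trap}), $z=h(\zeta)$ with $|\zeta|<r_{k-1}$. By point $(ii)$ of Proposition \ref{step}, the trajectory of $\zeta$ stays within $\gamma_k$ of $\zeta$ up to time $t_k$, and so it stays in $\D$. Then (\ref{modulus}) gives $|g^{T_k}(z)-z|\leq\kappa_k$, and we conclude by (\ref{shadow}).

$(ii)$ By (\ref{exit}) there is $\varrho<r_{k-1}$ with $\max_{|\zeta|\leq\varrho}|h(\zeta)|=\delta$. The Schwarz lemma gives $\varrho\geq\delta\geq2^{-k}$. Consecutive roots of $u^{q_k}=-1$ are at distance at most $\gamma_k$. So by (\ref{modulus}) one of these roots satisfies $|h(\varrho u)|\geq\delta-\kappa_k$.

Put $\zeta=2^{-k}\varrho u$ and $z=h(\zeta)$. Then $|z|\leq2^{-k}$, and both $\zeta$ and $2^k\zeta$ belong to $\Sigma_k$. By point $(iii)$ of Proposition \ref{step}, the trajectory of $\zeta$ stays in $\overline{\D_{\varrho+\gamma_k}}\subset\D$ up to time $t_k$. By (\ref{orbit}) and (\ref{modulus}),
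\[
|g^j(z)|\leq\delta+\kappa_k\quad\textrm{for }0\leq j\leq T_k .
\]
The trajectory $2^{kt/t_k}\zeta$ has speed at most $M_k$ and reaches $\varrho u$ at time $t_k$. So (\ref{time}) and (\ref{small1}) give
\[
|\phi^{T_k\tau_k}(\zeta)-\varrho u|\leq\gamma_k+M_kq_k\tau_k\leq2\gamma_k ,
\]
and therefore $|g^{T_k}(z)|\geq\delta-2\kappa_k$. By (\ref{shadow}), the segment of $f_a$-orbit stays in $\overline{\D_{\delta+2\kappa_k}}$ and ends at a point of modulus at least $\delta-3\kappa_k$. It remains to note that $\kappa_k\leq\delta/8$ \fin

\begin{prop}
Point $(ii)$ of Theorem \ref{main} holds.
\end{prop}
\pf Let $T$ be the sequence formed by the $T_k$ such that $a_k=0$ and $b_k=1$. By Lemma \ref{dichotomy}$(i)$, $f_a$ is stable along $T$, with $W=U$.

Now let $W$ be any neighborhood of the origin, and fix $\delta\leq1/2$ with $\D_{2\delta}\subset W$. For all large $k$ of this kind, Lemma \ref{dichotomy}$(ii)$ gives an orbit segment of $f_b$ of length $T_k$ inside $W$. It starts in $\overline{\D_{2^{-k}}}$ and ends outside $\D_{\delta/2}$. So $f_b$ is not stable along $T$, and Lemma \ref{inv} applies \fin

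\subsection{Small changes of the parameter}

The functions $Z_{k,a}$ have no critical point, so we can fix $w_k\geq1$ such that
\[
\left|\frac{\partial_{a_k}Z_{k,a}(z)}{Z_{k,a}'(z)}\right|\leq w_k\quad\textrm{for every }a\textrm{ and every }z\in\cD .
\]
The following proposition completes the proof of Theorem \ref{main}.

\begin{prop}
If $\sum_kw_k|a_k-b_k|<\infty$, the germs $f_a$ and $f_b$ are holomorphically conjugate.
\end{prop}
\pf Let $G$ be a holomorphic germ with $G(0)=0$ and $Z_{k,b}\circ G=Z_{k,a}$. Since $Z_{k,b}$ is injective near $0$, we have
\begin{equation}\label{conj}
G\circ g_{k,a}=g_{k,b}\circ G
\end{equation}
near $0$, and hence on any disc centered at $0$ where both sides are defined.

Suppose first that $a_k=b_k$ for $k>m$. The germ $G=h_{m,b}\circ Z_{m,a}$ satisfies $Z_{k,b}\circ G=Z_{k,a}$ for every $k\geq m$. So (\ref{conj}) holds on a disc that does not depend on $k$, and $G$ conjugates $f_a$ to $f_b$. After changing finitely many coordinates of $a$, we may therefore assume that $\sum_kw_k|a_k-b_k|\leq1/8$.

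We now construct holomorphic maps $G_k:\D_{1/2}\to\C$, with $G_0=\id$, such that
\[
G_k(0)=0,\qquad Z_{k,b}\circ G_k=Z_{k,a},\qquad|G_k-G_{k-1}|\leq w_k|a_k-b_k| .
\]
Given $G_{k-1}$, put $Y_s=\Phi_{k,s}\circ Z_{k-1,b}$. Then $Y_{a_k}\circ G_{k-1}=Z_{k,a}$ and $Y_{b_k}=Z_{k,b}$. For $x\in\D_{1/2}$, solve
\[
\frac{dz}{ds}=-\frac{\partial_sY_s(z)}{Y_s'(z)},\qquad z(a_k)=G_{k-1}(x),
\]
from $s=a_k$ to $s=b_k$. The speed is at most $w_k$ as long as $z\in\cD$, so the solution exists and stays in $\D_{5/8}$. The quantity $Y_s(z(s))$ is constant, and the origin is a stationary solution. Hence $G_k(x)=z(b_k)$ has the required properties.

The maps $G_k$ converge uniformly to a map $G$ with $G(0)=0$ and $|G-\id|\leq1/8$ on $\D_{1/2}$. In particular $G'(0)\neq0$. Relation (\ref{conj}) holds for $G_k$ on $\D_{1/4}$, and in the limit $G\circ f_a=f_b\circ G$ there \fin

To deduce Corollary \ref{anti} we use the following statement. It combines Hjorth's turbulence theorem with the fact that the translation action of $\ell^1$ on $\R^\N$ is turbulent.

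\begin{theo}[Hjorth {\cite[Chapter 3]{HJOR}}]
Let $I$ be a Borel map from $\R^\N$ to the space of countable structures in a countable language. Suppose that $I(x)$ and $I(y)$ are isomorphic whenever $x-y\in\ell^1$. Then $I$ sends some comeager subset of $\R^\N$ into a single isomorphism class $\quad_{\blacksquare}$
\end{theo}

Multiplying the $k$-th coordinate by $w_k$ is a homeomorphism of $\R^\N$. So the condition $x-y\in\ell^1$ may be replaced by $\sum_kw_k|x_k-y_k|<\infty$.\\

\noindent{\it Proof of Corollary \ref{anti}. } Suppose that such an assignment exists, for either kind of conjugacy. Then holomorphically conjugate germs receive isomorphic structures, and germs with isomorphic structures are topologically conjugate.

For $x\in\R^\N$ let $\sigma(x)_k=\min(1,\max(0,x_k))$, and let $I(x)$ be the structure assigned to $f_{\sigma(x)}$. This map is Borel. Since $|\sigma(x)_k-\sigma(y)_k|\leq|x_k-y_k|$, point $(iii)$ of Theorem \ref{main} allows us to apply Hjorth's theorem. We obtain a comeager set $C\subset\R^\N$ such that the germs $f_{\sigma(x)}$, $x\in C$, are all topologically conjugate.

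The map $x\mapsto x^*=(1-x_k)_k$ is a homeomorphism of $\R^\N$, and the sequences with infinitely many negative terms form a comeager set. So there is such a sequence $x$ with both $x$ and $x^*$ in $C$. For infinitely many $k$ we then have $\sigma(x)_k=0$ and $\sigma(x^*)_k=1$. This contradicts point $(ii)$ of Theorem \ref{main} \fin

\begin{thebibliography}{99}

\bibitem{ABAT}
M.~Abate.
\newblock Open problems in local discrete holomorphic dynamics.
\newblock {\em Anal. Math. Phys.}, 1:261--287, 2011. arXiv:1107.4876.

\bibitem{ANKA}
D.~V. Anosov and A.~B. Katok.
\newblock New examples in smooth ergodic theory. Ergodic diffeomorphisms.
\newblock {\em Trudy Moskov. Mat. Obshch.}, 23:3--36, 1970.

\bibitem{BISW}
K.~Biswas.
\newblock Complete conjugacy invariants of nonlinearizable holomorphic dynamics.
\newblock {\em Discrete Contin. Dyn. Syst.}, 26:847--856, 2010.

\bibitem{CAMA}
C.~Camacho.
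\newblock On the local structure of conformal mappings and holomorphic vector fields in $\C^2$.
\newblock {\em Ast\'erisque}, 59--60:83--94, 1978.

\bibitem{CHER}
A.~Ch\'eritat.
\newblock Relatively compact Siegel disks with non-locally connected boundaries.
\newblock {\em Math. Ann.}, 349:529--542, 2011.

\bibitem{FOWE}
M.~Foreman and B.~Weiss.
\newblock An anti-classification theorem for ergodic measure preserving transformations.
\newblock {\em J. Eur. Math. Soc.}, 6:277--292, 2004.

\bibitem{HJOR}
G.~Hjorth.
\newblock {\em Classification and orbit equivalence relations}, volume~75 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, Providence, 2000.

\bibitem{NAIS}
V.~A. Naishul.
\newblock Topological invariants of analytic and area-preserving mappings and their application to analytic differential equations in $\C^2$ and $\C P^2$.
\newblock {\em Trudy Moskov. Mat. Obshch.}, 44:235--245, 1982.

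\bibitem{PM93}
R.~P\'erez-Marco.
\newblock Sur les dynamiques holomorphes non lin\'earisables et une conjecture de V.~I. Arnold.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 26:565--644, 1993.

\bibitem{PM95}
R.~P\'erez-Marco.
\newblock Nonlinearizable holomorphic dynamics having an uncountable number of symmetries.
\newblock {\em Invent. Math.}, 119:67--127, 1995.

\bibitem{PM97}
R.~P\'erez-Marco.
\newblock Fixed points and circle maps.
\newblock {\em Acta Math.}, 179:243--294, 1997.

\bibitem{PONC}
M.~Ponce.
\newblock Naishul's theorem for fibred holomorphic maps.
\newblock arXiv:0911.3860, 2009.

\bibitem{SHCH}
A.~A. Shcherbakov.
\newblock Topological classification of germs of conformal mappings with identity linear part.
\newblock {\em Moscow Univ. Math. Bull.}, 37:60--65, 1982.

\bibitem{YOCC}
J.-C. Yoccoz.
\newblock Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques.
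\newblock {\em Ast\'erisque}, 231:3--88, 1995.

\end{thebibliography}

\end{document}
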